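\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}

\begin{document}

\title{Short presentations of pure braided Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brady, Burillo, Cleary and Stein proved that the pure braided
Thompson's groups $BF$ and $\widehat{BF}$ are finitely presented. We
give a short proof, using generators which do not change when a
strand is split. It yields a presentation of $BF$ with 4 generators
and 22 relators, in place of 10 and 192, and one of $\widehat{BF}$
with 3 generators and 13 relators. These numbers are the least
possible. The same generators give a short proof that both groups are
of type $F_\infty$.
\end{abstract}

\maketitle

\section{Introduction and definitions}

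Thompson's group $F$ consists of the increasing piecewise-linear
homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic,
and with slopes powers of $2$. Its pure braided version $BF$ combines
$F$ with all the pure braid groups $P_n$.

Let $\D$ be the set of dyadic rationals in $(0,1]$. A finite rooted
binary tree with $n$ leaves records a way of cutting $(0,1]$ into $n$
intervals by repeated halving, and we identify the tree with the set
of right endpoints of these intervals. Every finite subset of $\D$ is
then contained in a tree.

An element of $BF$ is represented by a triple $(S,p,T)$, where $S$
and $T$ are trees with $n$ leaves and $p\in P_n$. The element is
unchanged if we halve the $i$-th interval of both trees and split the
$i$-th strand of $p$ into two parallel strands, and such moves
generate all identifications between triples. The product is given by
$(R,p,S)(S,q,T)=(R,pq,T)$. We identify $(S,1,T)$ with the element of
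$F$ taking the intervals of $T$ linearly onto those of $S$, so that
the product in $F$ is composition of functions. The elements
$(T,p,T)$ form the kernel $PBV$ of the retraction $BF\to F$ which
forgets the braid. Thus
\[
BF=PBV\rtimes F.
\]
The subgroup $\widehat{BF}$ consists of the elements represented by a
triple in which the last strand crosses no other.

Braided Thompson's groups were introduced by Brin \cite{brin} and
Dehornoy \cite{dehornoy}. Brady, Burillo, Cleary and Stein
\cite{bbcs} proved that $BF$ and $\widehat{BF}$ are finitely
presented. Starting from Artin's presentation of $P_n$, they obtain
nineteen infinite families of relators for $BF$, which they reduce
family by family to 192 relators on 10 generators. A second proof for
$BF$ is contained in the theorem of Bux, Fluch, Marschler, Witzel and
Zaremsky \cite{bfmwz} that $BF$ is of type $F_\infty$. It uses Morse
theory on a cube complex and the connectivity of complexes of arcs on
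surfaces.

Artin's generators are awkward here because splitting a strand can
turn one of them into a product of two. We use instead the braids
$u_{ab}$ in which the strands over $(0,a]$ and those over $(a,b]$
wind once around each other as two cables. Splitting has no effect on
them, and $F$ simply permutes them, with two orbits. One induction
shows that five kinds of commutators present $PBV$
(Section~\ref{s:pbv}). Keeping one generator and one relator from
each $F$-orbit then leads to finite presentations of $BF$ and
$\widehat{BF}$ (Sections~\ref{s:bf} and~\ref{s:hat}).
Section~\ref{s:hom}, which is not needed for this, shows that the
presentations are as small as possible and that the groups are of
type $F_\infty$.

Several ingredients come from earlier work. Cablings of the generator
of $P_2$ were studied by F.~Cohen and Wu \cite{cw}. Bardakov and Wu
\cite{bw1,bw2} use them as generators of $P_n$, present $P_4$ in
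these terms, and decompose $P_n$ into free groups on them. They also
show that the relations of the virtual pure braid groups come from
four strands by cabling. Our Section~\ref{s:pbv} is close to their
work, though it does not depend on it. A related presentation of
$P_n$, by full twists on consecutive strands, is due to Namanya
\cite{namanya}. The description of $PBV$ as a direct limit and the
splitting of $BF$ appear in Burillo and Gonz\'alez-Meneses
\cite{bgm}. Conjugation by $F$ is already used to discard relators in
\cite{bbcs}; we do this with the standard argument by orbits and
stabilizers, as used for wreath products by Cornulier
\cite{cornulier}. The contribution of this paper is to combine that
argument with the cabled generators.

We assume no presentation of $P_n$. Apart from the braid relations
among the usual generators $\sigma_i$ of the braid group $B_n$,
Sections~\ref{s:pbv}--\ref{s:hat} use only three classical facts. Put
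$e_k=1-2^{-k}$. Let $x_0\in F$ send $0,\frac12,\frac34,1$ to
$0,\frac14,\frac12,1$, linearly in between, and let $x_k$ be the
rescaled copy of $x_0$ on $[e_k,1]$, extended by the identity.
\begin{itemize}
\item[(F1)] $F=\langle x_0,x_1\mid [x_0x_1^{-1},x_2],\
[x_0x_1^{-1},x_3]\rangle$, where $x_{k+1}=x_0^{-1}x_kx_0$ for
$k\ge1$ \cite[\S3]{cfp}.
\item[(F2)] For each $k$, the group $F$ is transitive on increasing
$k$-tuples of dyadic rationals in $(0,1)$ \cite[Lemma 4.2]{cfp}.
\item[(F3)] The kernel of the map $P_n\to P_{n-1}$ which deletes the
first strand is free on the braids
\[
A_{1j}=(\sigma_{j-2}\cdots\sigma_1)^{-1}\,\sigma_{j-1}^2\,
(\sigma_{j-2}\cdots\sigma_1),\qquad 2\le j\le n.
\]
It is the fundamental group of the plane punctured at the other
strands \cite{artin,birman}.
\end{itemize}

\section{A presentation for $PBV$}\label{s:pbv}

Let $D=\{d_1<\dots<d_n\}$ be a nonempty finite subset of $\D$, not
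necessarily a tree, and put $d_0=0$. Choose a tree $T\supseteq D$.
Given $p\in P_n$, replace its $i$-th strand by parallel strands, one
for each interval of $T$ in $(d_{i-1},d_i]$, and add on the right a
straight strand for each interval of $T$ in $(d_n,1]$. Call the
result $p'$, and put $\iota_D(p)=(T,p',T)$.

Halving an interval of $T$ splits the corresponding strand of $p'$,
so $\iota_D$ does not depend on $T$. It is a homomorphism, and it is
injective because splitting and adding strands are undone by deleting
strands. We write $P(D)\cong P_n$ for its image. If $D\subseteq E$
then $P(D)\subseteq P(E)$, the inclusion being given by the same
recipe with $E$ in place of $T$. The group $PBV$ is the directed
union of the groups $P(D)$.

For $a<b$ in $\D$ we define
\[
u_{ab}=\iota_{\{a,b\}}(\sigma_1^2).
\]
Any $f\in F$ can be written as $(S,1,T)$ with $a,b\in T$. Then
$S=f(T)$ and $f\,(T,p',T)\,f^{-1}=(S,p',S)$, so
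\begin{equation}\label{e:act}
f\,u_{ab}\,f^{-1}=u_{f(a)f(b)}.
\end{equation}

\begin{lem}\label{l:split}
Suppose $|D|\ge2$, and let $a=\min D$ and $D'=D\setminus\{a\}$. Then
$P(D)=N_a\rtimes P(D')$, where $N_a$ is free on the elements $u_{ab}$
with $b\in D'$.
\end{lem}

\begin{proof}
The inclusion of $P(D')$ in $P(D)$ splits the first strand, so
deleting the first strand is a retraction $P(D)\to P(D')$. By (F3)
its kernel is free on $A_{12},\dots,A_{1n}$, and hence also on the
products
\[
A_{12}A_{13}\cdots A_{1j}
=\sigma_1\cdots\sigma_{j-2}\,\sigma_{j-1}^2\,
\sigma_{j-2}\cdots\sigma_1,\qquad 2\le j\le n.
\]
This braid is $\sigma_1^2$ with its second strand split into $j-1$
strands, which is $u_{ad_j}$.
\end{proof}

\begin{thm}\label{t:pbv}
The group $P(D)$ is presented by the generators $u_{ab}$, for $a<b$
in $D$, and the following relators, with all indices in $D$:
\begin{itemize}
\item[(B1)] $[u_{ab},\ u_{bc}]$, for $a<b<c$;
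\item[(B2)] $[u_{ac},\ u_{ab}u_{bc}]$, for $a<b<c$;
\item[(B3)] $[u_{ab},\ u_{cd}]$, for $a<b<c<d$;
\item[(B4)] $[u_{ad},\ u_{ac}^{-1}u_{ab}u_{bc}]$, for $a<b<c<d$;
\item[(B5)] $[u_{ab}^{-1}u_{ac},\ u_{ad}^{-1}u_{ab}^2u_{bd}]$, for
$a<b<c<d$.
\end{itemize}
With indices ranging over $\D$, these generators and relators present
$PBV$.
\end{thm}

\begin{proof}
We first check that the relators hold. In $P(\{a,b,c\})=P_3$ we have
$u_{ab}=\sigma_1^2$, $u_{ac}=\sigma_1\sigma_2^2\sigma_1$ and
$u_{bc}=\sigma_2\sigma_1^2\sigma_2$. The braid relation gives
\begin{equation}\label{e:twist}
u_{ab}u_{bc}=(\sigma_1\sigma_2)^3=u_{ac}\,\sigma_2^2.
\end{equation}
This is the full twist, which is central, so (B1) and (B2) hold.

Now work in $P(\{a,b,c,d\})=P_4$. Strands $1$ and $2$ are parallel in
$u_{cd}$, so $u_{cd}$ commutes with $\sigma_1$, which gives (B3).
Strands $2$ and $3$ are parallel in
$u_{ad}=\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1$, so $u_{ad}$
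commutes with $\sigma_2^2$, and by \eqref{e:twist} this is (B4).
Finally, \eqref{e:twist} for $\{a,b,d\}$, with the third strand
split, gives $u_{ad}^{-1}u_{ab}u_{bd}=\sigma_2\sigma_3^2\sigma_2$.
Since $u_{ab}$ commutes with $u_{bd}$, the two entries of (B5) are
\[
\sigma_1^{-1}\sigma_2^2\,\sigma_1
\qquad\text{and}\qquad
\sigma_2\sigma_3^2\sigma_2\,\sigma_1^2=\sigma_1^{-1}u_{ad}\,\sigma_1.
\]
They commute because $\sigma_2^2$ and $u_{ad}$ do.

Let $G$ be the abstract group given by the presentation. We prove by
induction on $|D|$ that $G\to P(D)$ is an isomorphism. Both groups
are trivial if $|D|=1$. Otherwise take $a$ and $D'$ as in
Lemma~\ref{l:split}. That lemma and the inductive hypothesis show
that the map is onto.

We claim that $N=\langle u_{ar}:r\in D'\rangle$ is normal in $G$. Fix
$s<t$ in $D'$, and let $M=\langle u_{as},u_{at}\rangle$. By (B1) and
(B2), $u_{as}u_{st}$ centralizes $M$, so $u_{st}$ normalizes $M$. For
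every other $r\in D'$ there is a relator $[v_r,m_ru_{st}]$ with
$m_r\in M$:
\[
\begin{array}{c|c|c|c}
 &\text{relator}&v_r&m_r\\ \hline
r<s&\text{(B3)}&u_{ar}&1\\[2pt]
t<r&\text{(B4)}&u_{ar}&u_{at}^{-1}u_{as}\\[2pt]
s<r<t&\text{(B5)}&u_{as}^{-1}u_{ar}&u_{at}^{-1}u_{as}^2
\end{array}
\]
Thus $u_{st}v_ru_{st}^{-1}=m_r^{-1}v_rm_r$. As $N$ is generated by
$M$ and the $v_r$, the group $u_{st}Nu_{st}^{-1}$ is generated by $M$
and the $m_r^{-1}v_rm_r$, and so equals $N$. This proves the claim.

Every element of $G$ can therefore be written $ww'$, where $w$ is a
word in the $u_{ar}$ and $w'$ is a word with all indices in $D'$. If
$ww'$ is trivial in $P(D)$, Lemma~\ref{l:split} shows that $w$ is
freely trivial and that $w'$ is trivial in $P(D')$. By induction $w'$
is a consequence of the relators. Hence $G\cong P(D)$. The statement
for $PBV$ follows by taking the directed union.
\end{proof}

Repeated use of Lemma~\ref{l:split} also gives a normal form. Each
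element of $BF$ is uniquely $w_1\cdots w_kf$, where $k\ge0$,
$f\in F$, and $w_i$ is a nonempty reduced word in the generators with
first index $a_i$, for some $a_1<\dots<a_k$.

\section{A finite presentation for $BF$}\label{s:bf}

Since $BF=PBV\rtimes F$, with the action \eqref{e:act},
Theorem~\ref{t:pbv} gives an infinite presentation at once.

\begin{cor}\label{c:inf}
The group $BF$ is presented by the generators $x_0$, $x_1$ and
$u_{ab}$, for $a<b$ in $\D$, subject to the two relators in
{\rm(F1)}, the relators {\rm(B1)--(B5)}, and the relations
\eqref{e:act} for $f=x_0,x_1$.
\end{cor}

By (F2), the increasing $k$-tuples in $\D$ form two $F$-orbits,
represented by
\begin{equation}\label{e:reps}
(e_1,\dots,e_{k-1},e_k)\qquad\text{and}\qquad(e_1,\dots,e_{k-1},1).
\end{equation}
In particular each $u_{ab}$ is conjugate under $F$ to one of
\[
\alpha=u_{1/2,\,3/4},\qquad \beta=u_{1/2,\,1}.
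\]
These are the generators $\alpha_{12}$ and $\beta_{12}$ of
\cite{bbcs}. The stabilizers in $F$ of the pairs $(\frac12,\frac34)$
and $(\frac12,1)$ are
\[
F_{[0,1/2]}\times F_{[1/2,3/4]}\times F_{[3/4,1]}
\qquad\text{and}\qquad
F_{[0,1/2]}\times F_{[1/2,1]},
\]
where $F_I$ denotes the rescaled copy of $F$ on $I$. They are
generated by the copies of $x_0$ and $x_1$ in their factors.

To make the presentation explicit we write these copies as words. On
$[e_k,1]$ they are $x_k$ and $x_{k+1}$. On $[e_k,e_{k+1}]$ they are
\[
y_k=x_k^2x_{k+1}^{-1}x_k^{-1}\qquad\text{and}\qquad
z_k=x_ky_{k+1}x_k^{-1}.
\]
Indeed, $y_0$ sends $0,\frac14,\frac38,\frac12,1$ to
$0,\frac18,\frac14,\frac12,1$, linearly in between, and $y_k$ is its
copy on $[e_k,1]$. The formula for $z_k$ holds because $x_k$ maps
$[e_{k+1},e_{k+2}]$ linearly onto the right half of $[e_k,e_{k+1}]$.

Write $g^f=f^{-1}gf$ and $g^{-f}=f^{-1}g^{-1}f$. The map $x_k^{-1}$
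fixes $e_i$ for $i\le k$ and sends $e_i$ to $e_{i+1}$ for $i>k$, so
\eqref{e:act} gives
\begin{equation}\label{e:words}
u_{e_i,e_j}=\alpha^{x_1^{j-i-1}x_0^{i-1}},\qquad
u_{e_i,1}=\beta^{x_0^{i-1}}\qquad(1\le i<j).
\end{equation}

\begin{thm}\label{t:bf}
The group $BF$ is finitely presented. It has generators
$x_0,x_1,\alpha,\beta$ and the following $22$ defining relators:
\begin{itemize}
\item[(a)] $[x_0x_1^{-1},x_2]$ and $[x_0x_1^{-1},x_3]$;
\item[(b1)] $[\alpha,\ \alpha^{x_0}]$ and $[\alpha,\ \beta^{x_0}]$;
\item[(b2)] $[\alpha^{x_1},\ \alpha\alpha^{x_0}]$ and
$[\beta,\ \alpha\beta^{x_0}]$;
\item[(b3)] $[\alpha,\ \alpha^{x_0^2}]$ and
$[\alpha,\ \beta^{x_0^2}]$;
\item[(b4)] $[\alpha^{x_1^2},\ \alpha^{-x_1}\alpha\alpha^{x_0}]$ and
$[\beta,\ \alpha^{-x_1}\alpha\alpha^{x_0}]$;
\item[(b5)] $[\alpha^{-1}\alpha^{x_1},\
\alpha^{-x_1^2}\alpha^2\alpha^{x_1x_0}]$ and
$[\alpha^{-1}\alpha^{x_1},\ \beta^{-1}\alpha^2\beta^{x_0}]$;
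\item[(c1)] $[\alpha,g]$, for $g=y_0,z_0,y_1,z_1,x_2,x_3$;
\item[(c2)] $[\beta,g]$, for $g=y_0,z_0,x_1,x_2$.
\end{itemize}
Here $x_k$, $y_k$ and $z_k$ stand for the words in $x_0,x_1$ given
above.
\end{thm}

\begin{proof}
The relators (b1)--(b5) are (B1)--(B5) at the tuples \eqref{e:reps},
rewritten using \eqref{e:words}. The relators (c1) and (c2) say that
$\alpha$ and $\beta$ commute with the stabilizers of their pairs of
indices. All of them hold in $BF$, so there is a homomorphism
$\phi\colon G\to BF$ from the group $G$ with this presentation.

By (a) and (F1), each $f\in F$ determines an element of $G$. In $G$,
define
\[
u_{f(1/2),\,f(3/4)}=f\alpha f^{-1},\qquad
u_{f(1/2),\,1}=f\beta f^{-1}\qquad(f\in F).
\]
By (F2) this defines $u_{ab}$ for all $a<b$ in $\D$, and by (c1) and
(c2) the result does not depend on the choice of $f$. Hence
\eqref{e:act} holds in $G$, and so does \eqref{e:words}. Every
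instance of (B1)--(B5) is therefore conjugate in $G$ to one of the
relators (b1)--(b5), and is trivial.

Corollary~\ref{c:inf} now provides a homomorphism
$\psi\colon BF\to G$. Both $\phi\psi$ and $\psi\phi$ fix all
generators, so $\phi$ is an isomorphism.
\end{proof}

\section{A finite presentation for $\widehat{BF}$}\label{s:hat}

For a tree $T$ with at least two leaves, the elements $(T,p,T)$ whose
last strand crosses no other form the group $P(T\setminus\{1\})$.
Thus $\widehat{BF}=\widehat P\rtimes F$, where $\widehat P$ is the
directed union of the groups $P(D)$ with $1\notin D$.

\begin{thm}\label{t:hat}
The group $\widehat{BF}$ is finitely presented. It has generators
$x_0,x_1,\alpha$, and its defining relators are the $13$ relators of
Theorem~\ref{t:bf} in which $\beta$ does not occur.
\end{thm}

\begin{proof}
By Theorem~\ref{t:pbv}, Corollary~\ref{c:inf} holds for
$\widehat{BF}$ with $\D\setminus\{1\}$ in place of $\D$. Only the
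first orbit in \eqref{e:reps} now occurs, and the proof of
Theorem~\ref{t:bf} applies with $\beta$ omitted.
\end{proof}

\section{The homology of $BF$ and $\widehat{BF}$}\label{s:hom}

We finish with two further consequences of Section~\ref{s:pbv}. Here
we also use the theorem of Brown and Geoghegan \cite{bg} that $F$ is
of type $FP_\infty$, with $H_n(F)\cong\Z^2$ for all $n\ge1$. The
resolution below is a form of the one constructed by D.~Cohen and
Suciu \cite{cs} for iterated semidirect products of free groups. Type
$F_\infty$ for $BF$ is due to \cite{bfmwz}, and $H_1(BF)$ was found
by Zaremsky \cite{zar}.

Let $X_k$ be the set of sequences $((a_1,b_1),\dots,(a_k,b_k))$ of
pairs in $\D$ with $a_i<b_i$ and $a_1<\dots<a_k$. By (F2), $F$ has
finitely many orbits on $X_k$, and the stabilizer $F_\xi$ of each
$\xi\in X_k$ is a finite direct power of $F$.

\begin{thm}\label{t:hom}
The group $BF$ is of type $F_\infty$, and
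\[
H_n(BF)\cong\bigoplus_{k=0}^n\ \bigoplus_{\xi\in X_k/F}H_{n-k}(F_\xi).
\]
The same holds for $\widehat{BF}$, with $\D\setminus\{1\}$ in place
of $\D$.
\end{thm}

\begin{proof}
For a finite set $D$ and $a\in D$, let $N_a$ be the free group on the
$u_{ab}$ with $a<b\in D$. Let $L_a$ be the complex $I_a\to\Z N_a$, in
degrees $1$ and $0$, where $I_a$ is the augmentation ideal. It is a
free resolution of $\Z$ over $N_a$, with basis consisting of $1$ and
the elements $u_{ab}-1$. Put $C(D)=\bigotimes_{a\in D}L_a$, the
product being taken over $\Z$ in increasing order of $a$.

For $a=\min D$, the group $P(D)=N_a\rtimes P(D')$ acts on $L_a$, with
$N_a$ acting by left multiplication and $P(D')$ by conjugation.
Recursively, it acts on $C(D')$ through its quotient $P(D')$, and
hence diagonally on $C(D)=L_a\otimes C(D')$. If $Y$ is a basis of
$C(D')$ over $P(D')$, then $C(D)$ is the direct sum of the translates
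$g(L_a\otimes y)$ with $g\in P(D')$ and $y\in Y$. By induction and
the K\"unneth formula, $C(D)$ is a free resolution of $\Z$ over
$P(D)$. The tensor products of basis elements form a basis, indexed
in degree $k$ by the members of $X_k$ with entries in $D$.

In this action $u_{st}$ acts on $L_a$ by conjugation if $a<s$, by
left multiplication if $a=s$, and trivially if $a>s$. In particular
it fixes $1\in L_a$ for $a\ne s$. So for $D\subseteq E$ we get a
$P(D)$-equivariant chain map $C(D)\to C(E)$, taking basis elements to
basis elements, by including the old factors and putting $1$ in the
new ones. The direct limit $C$ is a free resolution of $\Z$ over
$PBV$, with basis $X_k$ in degree $k$. The group $F$ acts on $C$ by
relabelling, compatibly with \eqref{e:act}. Hence $C$ is a complex of
$BF$-modules with
\[
C_k\cong\bigoplus_{\xi\in X_k/F}\Z[BF/F_\xi].
\]
Each $F_\xi$ is of type $FP_\infty$, and therefore so is each module
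$C_k$. A module resolved by modules of type $FP_\infty$ is of type
$FP_\infty$, and a finitely presented group of type $FP_\infty$ is of
type $F_\infty$; see \cite{brown}. This proves the first assertion.

In the proof of Theorem~\ref{t:pbv} we saw that, for $a<s$, the
element $u_{st}$ sends each member of a generating set of $N_a$ to an
$N_a$-conjugate of itself. So $P(D')$ acts trivially on the
$N_a$-coinvariants of $L_a$, which form the complex
$H_1(N_a)\xrightarrow{0}\Z$. By induction the $P(D)$-coinvariants of
$C(D)$ have zero differential. The $PBV$-coinvariants of $C$ are thus
the modules $\Z X_k$, with zero differential. If $Q$ is a free
resolution of $\Z$ over $F$, then $Q\otimes C$ is a free resolution
over $BF$. Its coinvariants are the direct sum of the complexes
$Q\otimes_F\Z X_k$, shifted by $k$, and Shapiro's lemma gives the
formula. For $\widehat{BF}$, use only the sets $D$ with $1\notin D$.
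\end{proof}

\begin{cor}
Every presentation of $BF$ has at least $4$ generators and $22$
relators. Every presentation of $\widehat{BF}$ has at least $3$
generators and $13$ relators.
\end{cor}

\begin{proof}
The set $X_0$ is a point, and $X_1$ has two orbits, with stabilizers
$F^3$ and $F^2$. The set $X_2$ has ten orbits: there are five
positions for $b_1$ relative to $a_2<b_2$, and the largest entry may
or may not be $1$. Hence $H_1(BF)\cong\Z^{2+2}$ and
$H_2(BF)\cong\Z^{2+10+10}$. In the same way
$H_1(\widehat{BF})\cong\Z^{2+1}$ and
$H_2(\widehat{BF})\cong\Z^{2+6+5}$. In any presentation of a group,
the ranks of $H_1$ and $H_2$ are lower bounds for the numbers of
generators and relators respectively.
\end{proof}

\end{document}
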